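\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb T^2}
\newcommand{\Sone}{\mathbb S^1}

\begin{document}

\title{Phase Topology of Two Identical Vortices in a Bose--Einstein Condensate with an Arbitrary Axisymmetric Trap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the integrable system of two identical point vortices in a Bose--Einstein condensate with an arbitrary axisymmetric trap and interaction constant $c>0$. In the harmonic trap three Liouville tori are known to merge into one when $c>3$. We find all nondegenerate bifurcations for all traps. In particular, $k$ tori can merge into one for every $k$ and every $c$, and this bifurcation can be stable under perturbations of the trap exactly when $k\le5$. For all $k\ge3$ and all $c$ we determine the least degree of a polynomial trap in which it occurs. A trap of degree $m$ in $r^2$ has at most $2m+1$ tori on a regular level, and the bound is sharp for odd $m$.

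\medskip
Key words: vortex dynamics, anharmonic trap, momentum map, Liouville foliation, atoms, bifurcations of Liouville tori

\medskip
MSC 2020: 76M23, 37J35, 37J20
\end{abstract}

\tableofcontents

\section{Introduction}

Two vortices in a condensate with an axisymmetric trap are described, in the point vortex approximation, by an integrable Hamiltonian system with two degrees of freedom. Their motion is governed by the shape of the trap and by a constant $c$, which compares the interaction of the vortices with their precession. For identical vortices in the harmonic trap, Navarro et al.\ \cite{Nav} found that the symmetric rotating pair loses stability and asymmetric pairs branch from it. Ryabov and Sokolov \cite{RS} obtained the bifurcation diagram of this system and discovered, for $c>3$, a bifurcation of three Liouville tori into one. The same bifurcation occurs in the Goryachev--Chaplygin--Sretensky problem \cite{Kh}.

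Later work varied the intensities and the interaction. Ryabov \cite{R1} showed that the bifurcation splits when the intensities are made slightly unequal. A bifurcation of four tori into one was exhibited in \cite{R2,RSh} for particular parameters of a model that also covers vortices in a circular cylinder; see \cite{RSP} for opposite signs. Palshin \cite{P} found bifurcations of one torus into three and of two tori into two for two vortices moving around a fixed third one. To our knowledge, four is the largest number of merging tori reported for these models, and no description covering all traps has been given.

In this paper the vortices remain identical and the trap is arbitrary. Theorem~\ref{atoms} gives the complete list of nondegenerate bifurcations. For every $c>0$ it contains a bifurcation of $k$ tori into $l$ tori whenever $k,l\ge1$ and $k+l\ge3$. Theorem~\ref{pers} shows that a bifurcation of $k$ tori into one can survive all small changes of the trap exactly when $k\le5$. The main result is Theorem~\ref{main}, which gives, for all $k\ge3$ and $c>0$, the least degree of a polynomial trap in which $k$ tori merge into one. The bifurcation of \cite{RS}, with its threshold $c>3$, is the case $k=3$ in degree one. Theorem~\ref{count} bounds the number of tori in terms of the degree.

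We use the standard reduction by the Hopf map and the language of atoms \cite{BF}. Reading the atoms off a function of one variable is a familiar method for systems on surfaces of revolution \cite{Kan,KO}. The exact degrees come from a count of the zeros of the derivatives of $(1+\sqrt{1+4x})^c$ and from a study of its Taylor polynomials.

\section{Model and Definitions}

Let $z_1,z_2\in\mathbb C$ be the positions of the vortices and let $r_j=|z_j|$. The trap enters through the Thomas--Fermi density $\rho(r^2)$; its potential is proportional to $\rho(0)-\rho(r^2)$. By a \emph{profile} we mean a smooth function $\rho(a)$ on $[0,1]$ that is positive on $[0,1)$ and vanishes at $a=1$. On the phase space $\mathcal P=\{r_1<1,\ r_2<1,\ z_1\ne z_2\}$ we consider the system
\begin{equation}\label{H}
\dot z_j=-2i\,\frac{\partial H}{\partial\bar z_j},\qquad
H=\frac12\ln\rho(r_1^2)+\frac12\ln\rho(r_2^2)-\frac c2\ln|z_1-z_2|^2,\qquad c>0.
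\end{equation}
The harmonic profile $\rho=1-a$ gives the system of \cite{Nav,RS}. Equations with a general radial precession frequency were considered in \cite{KKC}. For the law by which the precession velocity is proportional to the skew gradient of $\ln\rho$, see \cite{JS}. All our statements concern the point vortex system \eqref{H}.

Put $\lambda=\rho'/\rho$. A profile is \emph{monotone} if $\rho'<0$ on $[0,1]$, \emph{log-concave} if $\lambda'\le0$ on $[0,1)$, and \emph{of degree $m$} if it is a polynomial of degree $m$ in $a$. Every potential that is convex in $r^2$ has a log-concave profile.

The moment of vorticity $F=r_1^2+r_2^2$ is a first integral and generates rotations about the origin. The critical values of the momentum map $(F,H)$ form the \emph{bifurcation diagram} $\Sigma$. A \emph{leaf} is a connected component of a level $\{F=f,\ H=h\}$.

Rotations act freely on $\{F=f\}$, $0<f<2$. We denote the quotient surface by $M_f$ and keep the letter $H$ for the reduced Hamiltonian. A singular leaf is \emph{nondegenerate} if all critical points of $H$ on its image in $M_f$ are Morse points. Its \emph{atom} is a small neighbourhood of this image, foliated by the levels of $H$ and taken up to homeomorphisms that preserve the foliation and the direction of growth of $H$. The leaf carries the \emph{bifurcation} $k\T\to l\T$ if, for fixed $f$, there are $k$ tori near it at slightly smaller energies and $l$ tori at slightly larger energies.

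\section{Bifurcation Diagram}

Fix $f\in(0,2)$ and $h\in\mathbb R$, and set
\[
\xi+i\eta=-\frac{2z_1\bar z_2}{f},\qquad \zeta=\frac{r_1^2-r_2^2}{f},\qquad \zeta_0=\frac2f-1 .
\]
Then $\xi^2+\eta^2+\zeta^2=1$, $r_{1,2}^2=f(1\pm\zeta)/2$ and $|z_1-z_2|^2=f(1+\xi)$. Hence $M_f$ is the part of the unit sphere where $\xi>-1$ and $\zeta\in J=[-1,1]\cap(-\zeta_0,\zeta_0)$. Let $p(\zeta)=\rho\bigl(f(1+\zeta)/2\bigr)$, and define three even functions on $J$:
\begin{equation}\label{S}
S(\zeta)=\frac{p(\zeta)p(-\zeta)}{e^{2h}(2f)^c},\qquad
\varphi=2S^{1/c}-1,\qquad W=1-\zeta^2-\varphi^2 .
\end{equation}
In this notation
\begin{equation}\label{red}
H-h=\frac c2\ln\frac{1+\varphi(\zeta)}{1+\xi}.
\end{equation}

\begin{lemma}\label{level}
The level $\{H=h\}\subset M_f$ is compact and is given by
\[
\xi=\varphi(\zeta),\qquad \eta^2=W(\zeta).
\]
Its critical points correspond to the multiple zeros of $W$. At such a point $|\zeta|<1$ and $\xi\ne0$, and in the local coordinates $(\eta,\zeta)$
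\begin{equation}\label{local}
H-h=U\cdot\bigl(\eta^2-W(\zeta)\bigr),
\end{equation}
where $U$ is smooth and has the sign of $\xi$.
\end{lemma}

\begin{proof}
The equations follow from \eqref{red}. If $\zeta_0>1$, then $J$ is compact. If $\zeta_0\le1$, then $\varphi\to-1$ and $W\to-\zeta_0^2<0$ at the ends of $J$. In both cases the set $\{W\ge0\}$ is compact, and so is the level.

A point of the level is critical when $(-1,0,\varphi')$ is normal to the sphere, that is, when
\begin{equation}\label{crit0}
\eta=0,\qquad \zeta+\xi\varphi'=0 .
\end{equation}
This is the condition $W=W'=0$. If $\varphi=0$ there, then $\zeta=0$ and $W=1$, a contradiction. Hence $\xi=\varphi\ne0$ and $|\zeta|<1$. Formula \eqref{local} follows from \eqref{red} and the identity $(\varphi-\xi)(\varphi+\xi)=\eta^2-W$.
\end{proof}

Thus the leaves correspond to the components of $\{W\ge0\}$. A multiple zero gives an elliptic relative equilibrium if $W''<0$ and a hyperbolic one if $W''>0$. We shall often use the notation
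\begin{equation}\label{g}
x=-\frac{\zeta^2}4,\qquad s=\sqrt{1-\zeta^2}=\sqrt{1+4x},\qquad g(x)=\Bigl(\frac{1+s}2\Bigr)^c .
\end{equation}
Since $W=(s-\varphi)(s+\varphi)$,
\begin{equation}\label{WG}
W\ \text{is a smooth positive multiple of}\ g-S\quad\text{wherever }\varphi>0,\ |\zeta|<1 .
\end{equation}

\begin{theorem}\label{diagram}
The critical set of the momentum map consists of the points $z_j=t_je^{i\theta}$ with distinct real $t_1,t_2\in(-1,1)$ such that
\begin{equation}\label{crit}
c\,(t_1+t_2)=t_1t_2(t_1-t_2)\bigl[\lambda(t_1^2)-\lambda(t_2^2)\bigr].
\end{equation}
If the profile is monotone, every isoenergy manifold $\{H=h\}$ is diffeomorphic to $\Sone\times\mathbb R^2$. In this case a bifurcation $k\T\to l\T$ also takes $k$ tori into $l$ tori when $f$ increases at fixed $h$.
\end{theorem}

\begin{proof}
The equation $\eta=0$ means that $z_j=t_je^{i\theta}$. Then
\[
\xi=-\frac{2t_1t_2}f,\qquad \zeta=\frac{t_1^2-t_2^2}f,\qquad
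\varphi'=\frac{(t_1-t_2)^2}{2c}\bigl[\lambda(t_1^2)-\lambda(t_2^2)\bigr],
\]
and \eqref{crit0} becomes \eqref{crit}.

For a monotone profile, $H$ decreases from $+\infty$ to $-\infty$ with negative derivative along each ray $\{(tz_1,tz_2):t>0\}\cap\mathcal P$. Radial projection therefore identifies $\{H=h\}$ with the complement of the great circle $z_1=z_2$ in $\mathbb S^3$. In the coordinates $(\xi,\eta,\zeta)$, near the level under study, the function $F-f$ on $\{H=h\}$ is a positive multiple of the function $H-h$ on $\{F=f\}$. This proves the last statement.
\end{proof}

The solutions of \eqref{crit} with $t_1=-t_2$ give the curve $h=\ln\rho(f/2)-\frac c2\ln(2f)$ of $\Sigma$. For $\rho=1-a$ the other solutions satisfy $c(1-r_1^2)(1-r_2^2)=r_1r_2(r_1+r_2)^2$, as in \cite{Nav,RS}. The statement on isoenergy manifolds answers a question posed at the end of \cite{RS}. The last statement shows that our direction of a bifurcation agrees with the one used there.

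\section{Bifurcations $k\T\to\Sone\times(\Sone\,\dot\cup\cdots\dot\cup\,\Sone)\to l\T$}

Suppose that a component of $\{W\ge0\}$ is a segment whose ends are simple zeros of $W$, and that the zeros inside it are $\zeta_1<\dots<\zeta_n$, where $n\ge1$ and $W''(\zeta_i)>0$. The reduced leaf is then a chain of $n+1$ circles joined at $n$ saddles. We assign to it the word
\[
w=(w_1,\dots,w_n),\qquad w_i=\operatorname{sign}\varphi(\zeta_i).
\]
At a saddle with the sign $+$ the vortices lie on opposite sides of the centre, and at a saddle with the sign $-$ they lie on the same side.

An atom is determined by its singular graph, the cyclic order of the edges at each vertex and the signs of $H-h$ in the sectors \cite[Ch.~2]{BF}. By \eqref{local} these data depend only on $w$, because the orientation of the chart $(\eta,\zeta)$ is also fixed by the sign of $\xi$. We denote the atom by $D_w$. The atoms $D_+$, $D_{++}$, $D_{+-}$ are usually called $B$, $D_1$, $D_2$. The word consisting of $n$ pluses is written $+^n$.

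\begin{theorem}\label{atoms}
Let $c>0$.
\begin{enumerate}
\item[(a)] For any profile, a nondegenerate singular leaf is either an elliptic periodic orbit or has a neighbourhood in $\{F=f\}$ of the form $D_w\times\Sone$. If $w$ has $k-1$ pluses and $l-1$ minuses, the leaf carries the bifurcation $k\T\to l\T$.
\item[(b)] Every $D_w$ occurs for some monotone polynomial profile.
\item[(c)] For log-concave profiles only the words $+^n$ occur. Each of them occurs for monotone log-concave polynomial profiles arbitrarily close to $1-a$ in $C^3[0,1]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By \eqref{local}, on the component of $\{W\ge0\}$ that corresponds to a nondegenerate leaf, all zeros of $W$ have multiplicity at most two. If $\pm1\in J$, then $W(\pm1)\le0$, and a zero at $\pm1$ is simple with $W>0$ next to it. The component is therefore either one point with $W''<0$ or a segment of the kind described above. A principal circle bundle over a connected surface with boundary is trivial, which gives the product $D_w\times\Sone$. Finally,
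\[
\frac{\partial W}{\partial h}=\frac4c\,\varphi\,(1+\varphi)
\]
has the sign of $\varphi$. When $h$ decreases, the segment breaks exactly at the saddles with the sign $+$. When $h$ increases, it breaks exactly at those with the sign $-$. This gives $k$ and $l$ segments respectively.

Before proving (b) and (c), we show that it suffices to construct smooth profiles $\rho=(1-a)q$ with $q>0$ on $[0,1]$. Approximate $q$ in $C^3$ by a polynomial. Then add a small Hermite interpolation polynomial that restores the values of $q$ and $q'$ at the points $f(1\pm\zeta_i)/2$. The new function $W$ has multiple zeros at all $\zeta_i$ and is $C^2$-close to the old one near the segment, so it defines the same word. Moreover,
\[
\rho'=(1-a)q'-q,\qquad \lambda'=-(1-a)^{-2}+(\ln q)''.
\]
Hence monotonicity is preserved, and the profile is monotone and log-concave whenever $q$ is $C^2$-close to $1$.

(b) Choose a smooth even function $\varphi>-1$ on $[-1,1]$ whose graph over some segment $[\alpha,\beta]\subset(0,1)$ has the following shape. It lies in the closed unit disc and crosses the unit circle transversally at its two ends. In between it meets the circle only at $n$ points of quadratic tangency, on the upper or lower half as prescribed by $w$. Take a smooth positive function $q_0$ on $[0,1]$ such that
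\[
(1-a)q_0(a)=\Bigl(\frac{1+\varphi(4a-1)}2\Bigr)^{c/2}\qquad\text{for }0\le a\le\tfrac12 .
\]
The profile $\rho=(1-a)e^{-Ka}q_0(a)$ is monotone for large $K$. For $f=1/2$ and $h=-K/4$, formulas \eqref{S} return the chosen $\varphi$.

(c) At a critical point with $\xi<0$ we may assume that $t_1,t_2>0$. If $\lambda'\le0$, the right side of \eqref{crit} is then nonpositive, while the left side is positive. So the sign $-$ does not occur.

To construct $+^n$, start from $\rho=1-a$ and $f=2\sqrt c/(2+\sqrt c)$, the value at which the symmetric pair loses stability \cite{Nav}. Choose $h$ so that $S(0)=1$. Then $S=1-c\zeta^2/4$, and the even analytic function $E=\ln(g/S)$ is $O(\zeta^4)$. Take distinct points $b_1,\dots,b_n\in(-1,1)$ forming a set symmetric about $0$, and put
\[
\psi(u)=(1-u^2)\prod_{i=1}^n(u-b_i)^2 .
\]
Let $\chi$ be a smooth even function with compact support, equal to $1$ on $[-2,2]$. Multiply $\rho$ by
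\[
q(a)=\exp\Bigl\{\tfrac12\chi(\zeta/\varepsilon)\bigl[E(\zeta)-\varepsilon^4\psi(\zeta/\varepsilon)\bigr]\Bigr\},\qquad \zeta=\frac{2a}f-1 .
\]
We have $\|q-1\|_{C^3}=O(\varepsilon)$. For the new profile, $\ln(g/S)=\varepsilon^4\psi(\zeta/\varepsilon)$ when $|\zeta|\le2\varepsilon$. By \eqref{WG}, for small $\varepsilon$ the segment $[-\varepsilon,\varepsilon]$ gives a leaf with the word $+^n$.
\end{proof}

In particular, the bifurcation $k\T\to\T$ is carried by the atom $D_{+^{k-1}}$ and by no other atom of the system.

Call a leaf \emph{persistent} if, for each neighbourhood of it in $\mathcal P$, every sufficiently $C^2$-close profile has a leaf with the same atom in that neighbourhood.

\begin{theorem}\label{pers}
Let $c>0$ and $k\ge2$. A profile with a persistent leaf carrying the bifurcation $k\T\to\T$ exists if and only if $k\le5$.
\end{theorem}

\begin{proof}
Let such a leaf lie on the level $F=f_0$. Its $k-1$ saddles continue uniquely to nearby values of $f$ and nearby profiles, and there are no other critical points near the leaf. Denote their critical values by $h_i(f)$. Since $W$ changes little in $C^2$, a nearby leaf with the same atom exists exactly when all $h_i(f)$ coincide for some $f$ near $f_0$. Two saddles interchanged by $z_1\leftrightarrow z_2$ always have equal critical values.

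Let $k\le5$, and take the symmetric leaf constructed in Theorem~\ref{atoms}(c). Its saddles form at most two orbits of the interchange. If there is one orbit, the leaf is persistent. If there are two, label representatives by $1$ and $2$. Choose a smooth function $\chi(a)$, symmetric about $f_0/2$, equal to $1$ near $f_0(1\pm\zeta_1)/2$ and to $0$ near $f_0(1\pm\zeta_2)/2$. Multiply $\rho$ by $\exp\{\tau(a-f_0/2)\chi(a)\}$. This leaves $H$ unchanged on $\{F=f_0\}$ and adds $\tau(f-f_0)/2$ to $h_1-h_2$. For a suitable $\tau$ the difference $h_1-h_2$ changes sign at $f_0$. It then has a zero near $f_0$ for every nearby profile.

Let $k\ge6$. Then three of the saddles, labelled $1,2,3$, have different values of $|\zeta|$. For $i=1,2$ choose $\chi_i(a)$ equal to $1$ near $f_0(1\pm\zeta_i)/2$ and to $0$ near the corresponding points of the other two saddles. Multiplying $\rho$ by $\exp(\tau_1\chi_1+\tau_2\chi_2)$ adds $\tau_i$ to $h_i$ for $i=1,2$ and preserves $h_3$. The three values can coincide only if $(\tau_1,\tau_2)$ lies on the smooth curve
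\[
f\mapsto\bigl(h_3(f)-h_1(f),\ h_3(f)-h_2(f)\bigr).
\]
Its image has measure zero, so arbitrarily small perturbations destroy the leaf.
\end{proof}

\section{Bifurcation $k\T\to\T$ in Polynomial Traps}

Theorem~\ref{atoms} does not say how complicated the trap must be. Let $\mu(k,c)$ be the least degree of a polynomial profile for which the system \eqref{H} has a nondegenerate leaf carrying the bifurcation $k\T\to\T$.

\begin{theorem}\label{main}
Let $k\ge3$ and $c>0$. If $k$ is odd, then
\[
\mu(k,c)=\begin{cases}
k-2,&\text{if }\ \prod_{j=k}^{2k-3}(c-j)>0,\\
k,&\text{otherwise.}
\end{cases}
\]
If $k$ is even, then
\[
\mu(k,c)=\begin{cases}
k-2,&\text{if }\ 2k-4<c<2k-3,\\
k-1,&\text{otherwise.}
\end{cases}
\]
In every case the minimum is attained by a monotone profile.
\end{theorem}

The first cases are as follows.
\begin{center}
\begin{tabular}{c|l|c}
bifurcation & $\mu=k-2$ exactly for & $\mu$ for all other $c$\\ \hline
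$3\T\to\T$ & $c>3$ & $3$\\
$4\T\to\T$ & $4<c<5$ & $3$\\
$5\T\to\T$ & $5<c<6$ or $c>7$ & $5$\\
$6\T\to\T$ & $8<c<9$ & $5$
\end{tabular}
\end{center}
Thus for $c\le3$, which includes the experimental values $0.1$ and $1.35$ quoted in \cite{RS}, a term $r^4$ in the potential cannot make three tori merge into one, but terms up to $r^6$ can. A potential with terms $r^2$ and $r^4$ can make four tori merge into one exactly when $4<c<5$.

The proof uses three lemmas. For a profile of degree $m$, formula \eqref{S} shows that $S(\zeta)=R(x)$, where $R$ is a polynomial of degree $m$ with positive leading coefficient. The first lemma goes in the opposite direction.

\begin{lemma}\label{factor}
Let $R$ be a real polynomial of degree $m$ with a root $x_0<0$ and with $R>0$ on $(x_0,\infty)$. Then $S(\zeta)=R(x)$ for some profile of degree $m$ and some $f,h$, with $\zeta_0=2\sqrt{-x_0}$. If $R'>0$ on $[x_0,0]$, the profile can be taken monotone.
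\end{lemma}

\begin{proof}
The even real polynomial $R(-\zeta^2/4)$ is positive on the imaginary axis. It therefore equals $p(\zeta)p(-\zeta)$, where $p$ is real of degree $m$, all its roots have positive real part, and $p(0)>0$. The least real root of $p$ is $\zeta_0=2\sqrt{-x_0}$. Put
\[
f=\frac2{1+\zeta_0},\qquad \rho(a)=p\Bigl(\frac{2a}f-1\Bigr),\qquad h=-\frac c2\ln(2f).
\]
This proves the first statement. The polynomial $p(-\zeta)$ is a product of linear and quadratic factors with positive coefficients, so $p'<0$ on $(-\infty,0]$. If $R'>0$ on $[x_0,0]$, then for $0\le\zeta\le\zeta_0$
\[
p'(\zeta)=\frac{-\frac\zeta2R'(x)\,p(-\zeta)+R(x)\,p'(-\zeta)}{p(-\zeta)^2}<0 .\qedhere
\]
\end{proof}

Put
\[
\sigma_n=\prod_{j=n+1}^{2n-1}(j-c),\qquad \sigma_1=1 .
\]

\begin{lemma}\label{zeros}
Let $n\ge1$. Then $g^{(n)}(0)=(-1)^{n-1}c\,\sigma_n$, and $(-1)^{n-1}g^{(n)}(x)\to+\infty$ as $x\downarrow-\frac14$. In the interval $(-\frac14,0)$ the function $g^{(n)}$ has exactly one zero if $\sigma_n<0$, and no zeros if $\sigma_n\ge0$.
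\end{lemma}

\begin{proof}
Let $v=(1+s)/2$, so that $x=v^2-v$ and $g=v^c$. Cauchy's formula for the derivatives of $g'$ gives
\[
\frac{g^{(n)}(x)}{(n-1)!}=\operatorname*{Res}_{V=v}\frac{cV^{c-1}\,dV}{(V-v)^n(V+v-1)^n}.
\]
Substitute $V=v/(1-\tau)$ and put $y=(1-s)/(2s)$. The residue becomes $c\,v^{c-n}s^{-n}$ times the coefficient of $\tau^{n-1}$ in $(1-\tau)^{2n-1-c}(1+y\tau)^{-n}$. Hence
\[
g^{(n)}(x)=(-1)^{n-1}(n-1)!\,c\,v^{c-n}s^{-n}Q(y),
\]
where
\[
Q(y)=\sum_{j=0}^{n-1}q_jy^j,\qquad q_j=\binom{n+j-1}{j}\binom{2n-1-c}{n-1-j}.
\]
As $x$ runs from $-\frac14$ to $0$, the variable $y$ decreases from $+\infty$ to $0$. Since $q_0=\sigma_n/(n-1)!$ and $q_{n-1}>0$, the first two statements follow.

It remains to count the positive zeros of $Q$, and we may assume that $n\ge2$. If $\sigma_n=0$, then $2n-1-c$ is a nonnegative integer, all $q_j$ are nonnegative, and there are no such zeros. In general, the relation
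\[
(j+1)(n+1+j-c)\,q_{j+1}=(n+j)(n-1-j)\,q_j
\]
is equivalent to the hypergeometric equation
\[
y(1+y)Q''+(n+1-c+2y)Q'=n(n-1)Q .
\]
By uniqueness for this equation, every positive zero of $Q$ is simple. With $\nu=y^{n+1-c}(1+y)^{c+1-n}$ we obtain
\[
(\nu QQ')'=\nu\,(Q')^2+\frac{n(n-1)\,\nu\,Q^2}{y(1+y)}>0\qquad(y>0).
\]
So $\nu QQ'$ is strictly increasing, and $Q$ has at most one positive zero. For $\sigma_n\ne0$ this zero exists exactly when $Q(0)<0$.
\end{proof}

The third lemma splits a contact of order $n$ between $g$ and a polynomial into $n$ saddles on one leaf, without raising the degree.

\begin{lemma}\label{unfold}
Let $n\ge2$, let $R_0$ be a real polynomial of degree $m\ge n-1$, and let $G_0=g-R_0$. Suppose that
\begin{enumerate}
\item[(i)] $R_0>0$ on $[0,\infty)$, and $R_0$ has a root $x_0<0$ with $R_0'>0$ on $[x_0,0]$;
\item[(ii)] $G_0=b(-x)^n+O(x^{n+1})$ with $b>0$;
\item[(iii)] the largest zero of $G_0$ in $\bigl(\max\{x_0,-\frac14\},0\bigr)$, if there is one, is simple.
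\end{enumerate}
Then the atom $D_{+^n}$ occurs for a monotone profile of degree $m$.
\end{lemma}

\begin{proof}
Define $\varphi_0$ and $W_0$ by \eqref{S} with $S=R_0(x)$. By (ii) and \eqref{WG}, $\varphi_0(0)=1$ and $W_0>0$ for small $\zeta>0$. Let $\beta$ be the first positive zero of $W_0$. It exists because $\{W_0\ge0\}$ is compact and $W_0(1)\le0$ if $1\in J$.

This zero is simple. If $\beta=1$, this follows from Lemma~\ref{level}. If $\beta<1$ and $\varphi_0(\beta)=s$, it follows from (iii) and \eqref{WG}. If $\beta<1$ and $\varphi_0(\beta)=-s$, it follows from (i), since $s+\varphi_0$ has negative derivative for $\zeta>0$.

Write $n=2j+e$ with $e\in\{0,1\}$, and put
\[
\Pi_\varepsilon(x)=(-x)^e\prod_{i=1}^{j}(x+i\varepsilon)^2,\qquad \varepsilon>0 .
\]
Let $R_\varepsilon-R_0$ be the Hermite polynomial of degree at most $n-1$ that interpolates $G_0$ at the zeros of $\Pi_\varepsilon$, counted with multiplicity. As $\varepsilon\to0$ it tends to the Taylor polynomial of $G_0$ of order $n-1$, which is zero. Condition (i) is open among polynomials of degree $m$. By Lemma~\ref{factor}, for small $\varepsilon$ the polynomial $R_\varepsilon$ comes from a monotone profile of degree $m$.

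By (ii) and the remainder formula for interpolation, $g-R_\varepsilon$ is a smooth positive multiple of $\Pi_\varepsilon$ on a small segment $[-\delta,0]$ independent of $\varepsilon$. In the corresponding neighbourhood of $\zeta=0$, the function $W_\varepsilon$ is therefore positive except at $n$ double zeros, where $W_\varepsilon''>0$ and $\varphi_\varepsilon>0$. Since $W_\varepsilon\to W_0$ in $C^1$, outside this neighbourhood $W_\varepsilon$ stays positive up to simple zeros near $\pm\beta$. The resulting word is $+^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $n=k-1$, and let $T_m=\sum_{j\le m}g_jx^j$ be the Taylor polynomial of $g$ at $0$. Note that $g_0=1$ and $g_1=c$.

\smallskip
\emph{Step 1. The lower bound.}
Suppose that a profile of degree $m$ has a leaf with the word $+^n$, and put $G=g-R$ on $(-\frac14,0]$. Let $x_1<\dots<x_j$ be the distinct negative values of $x$ at the saddles. Put $e=1$ if there is a saddle at $\zeta=0$, and $e=0$ otherwise. Then $n\le2j+e$, and in particular $j\ge1$. By \eqref{WG},
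\[
G(x_i)=G'(x_i)=0,\qquad G''(x_i)>0,
\]
and $G(0)=0$ if $e=1$.

The derivative $G'$ vanishes at the $j$ points $x_i$ and, by Rolle's theorem, at $j-1+e$ intermediate points. It also vanishes in $(-\frac14,x_1)$, because it tends to $+\infty$ at $-\frac14$ and is negative just to the left of $x_1$. So $G'$ has at least $2j+e\ge k-1$ distinct zeros in $(-\frac14,0)$. Hence $G^{(i)}$ has at least $k-i$ zeros there for $1\le i\le k-1$.

Now $G^{(m+1)}=g^{(m+1)}$, so Lemma~\ref{zeros} gives
\begin{equation}\label{A}
m\le k-2\quad\Longrightarrow\quad m=k-2\ \text{ and }\ \sigma_{k-1}<0 .
\end{equation}
At a zero of $G^{(m)}$ we have $g^{(m)}=R^{(m)}>0$. For even $m$ the function $g^{(m)}$ is negative near $-\frac14$, so
\begin{equation}\label{B}
m\le k-1\ \text{ and $m$ even}\quad\Longrightarrow\quad\sigma_m<0 .
\end{equation}

Let $k$ be odd. By \eqref{A} and \eqref{B}, $m\ge k-2$, and each of the cases $m=k-2$ and $m=k-1$ requires $\sigma_{k-1}<0$. This is the inequality in the theorem, since $\sigma_{k-1}$ has an odd number of factors.

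Let $k$ be even. Again $m\ge k-2$, and $m=k-2$ requires both $\sigma_m<0$ and $\sigma_{m+1}<0$. Then $c>m+1$, and the identity
\[
(m+1-c)\,\sigma_{m+1}=(2m-c)(2m+1-c)\,\sigma_m
\]
forces $2m<c<2m+1$, that is, $2k-4<c<2k-3$.

\smallskip
\emph{Step 2. Degree $k-1$ for even $k$ and degree $k$ for odd $k$, with arbitrary $c$.}
For large $K$ put
\[
R_0=T_{n-1}+Kx^n\quad(k\text{ even}),\qquad
R_0=T_n-x^n+Kx^{n+1}\quad(k\text{ odd}).
\]
In both cases $R_0=P+Kx^m$, where $m\ge3$ is odd and $P$ is a fixed polynomial with $\deg P<m$, $P(0)=1$, $P'(0)=c$. For large $K$ we therefore have $R_0'>0$ on $\mathbb R$, and the root $x_0$ lies in $(-\frac18,0)$. Uniformly on $[-\frac18,0]$ and in $K$,
\[
G_0=(-x)^n\bigl(K+O(1)\bigr)\quad(k\text{ even}),\qquad
G_0=(-x)^n\bigl(1+(K+O(1))|x|\bigr)\quad(k\text{ odd}).
\]
Thus (ii) holds and $G_0>0$ on $[x_0,0)$. Lemma~\ref{unfold} applies.

\smallskip
\emph{Step 3. Degree $m=k-2$.}
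Suppose that $m$ is odd and $\sigma_{m+1}<0$, or that $m$ is even and $2m<c<2m+1$. In the second case $\sigma_{m+1}$ has exactly $m-1$ negative factors, so it is negative too. In both cases $c>m+2\ge3$. We verify the hypotheses of Lemma~\ref{unfold} for $R_0=T:=T_m$ and $n=m+1$. By Lemma~\ref{zeros}, condition (ii) holds with
\[
b=(-1)^{m+1}g_{m+1}=-\frac{c\,\sigma_{m+1}}{(m+1)!}>0 .
\]

Consider the operator
\[
L=x(1+4x)\frac{d^2}{dx^2}+\bigl[(1-c)(1+4x)+2x\bigr]\frac d{dx}+c(c-1).
\]
From $g'=cv^{c-1}/s$ and $g''=c(c-1)v^{c-2}/s^2-2cv^{c-1}/s^3$ we get $Lg=0$. Since
\[
Lx^j=j(j-c)x^{j-1}+(c-2j)(c-2j-1)x^j,
\]
it follows that
\begin{equation}\label{rec}
(j+1)(c-j-1)\,g_{j+1}=(c-2j)(c-2j-1)\,g_j
\end{equation}
and
\begin{equation}\label{LT}
LT=-\kappa(-x)^m,\qquad \kappa=(m+1)(c-m-1)\,b>0 .
\end{equation}

First we show that $g_0,\dots,g_m$ are positive, so that $T>0$ on $[0,\infty)$. For $j\le m$ the factor $c-j-1$ in \eqref{rec} is positive. If $m$ is even, then $c>2m$ and the claim is immediate. If $m$ is odd, then $g_{m+1}=b>0$. The product $(c-2j)(c-2j-1)$ is negative for at most one integer $j$, so it must be positive for all $j\le m$. The claim follows again.

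Next we find the root required in (i). If $T'$ has no negative zeros, then $T'>0$ on $(-\infty,0]$ and $T\to-\infty$ as $x\to-\infty$, so the root exists. Otherwise let $x_*$ be the largest negative zero of $T'$. It suffices to prove that $T(x_*)<0$. Assume that $T(x_*)\ge0$. Since $T''(x_*)\ge0$, equation \eqref{LT} at $x_*$ gives $x_*(1+4x_*)<0$. Hence $x_*\in(-\frac14,0)$.

Differentiating \eqref{LT}, we obtain for $x<0$
\[
x(1+4x)T'''+\bigl[2-c+(14-4c)x\bigr]T''+(c-2)(c-3)T'=\kappa m(-x)^{m-1}>0 .
\]
So $T'$ has no nonpositive local minimum in $(-\frac14,0)$, since the left side would be nonpositive at such a point. As $T'(x_*)=0<T'(0)$, this implies $T'\le0$ on $[-\frac14,x_*]$. Therefore $T(-\frac14)\ge T(x_*)\ge0$ and
\[
(LT)\bigl(-\tfrac14\bigr)=-\tfrac12T'\bigl(-\tfrac14\bigr)+c(c-1)\,T\bigl(-\tfrac14\bigr)\ge0 ,
\]
which contradicts \eqref{LT}. This proves (i).

Finally, $LG_0=\kappa(-x)^m>0$ on $(-\frac14,0)$. At a multiple zero of $G_0$ in this interval we thus have $G_0''<0$, and $G_0$ is negative on both sides of it. Such a point cannot be the largest negative zero, because by (ii) $G_0>0$ between that zero and $0$. This proves (iii), and Lemma~\ref{unfold} completes the proof.
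\end{proof}

For $k=3$, Step 3 starts from $T=1+cx$. Lemma~\ref{factor} turns this polynomial into the harmonic profile with $f=2\sqrt c/(2+\sqrt c)$, which is the point of tangency of the two bifurcation curves in \cite{RS}.

\section{Number of Liouville Tori}

\begin{theorem}\label{count}
For a profile of degree $m$ and any $c>0$, a regular level of the momentum map consists of at most $2m+1$ tori. If $m$ is odd, this number is attained for every sufficiently large $c$ by some profile of degree $m$.
\end{theorem}

\begin{proof}
On a regular level all zeros of $W$ are simple, and each torus corresponds to a segment between two of them. At a zero of $W$, the number $\xi=\varphi(\zeta)>-1$ satisfies $\xi^2=1-\zeta^2$. It is therefore a root of
\[
\Phi(\xi)=\Bigl(\frac{1+\xi}2\Bigr)^c-R\Bigl(\frac{\xi^2-1}4\Bigr).
\]
At most two zeros of $W$ give the same $\xi$, so the number of tori does not exceed the number of roots of $\Phi$ in $(-1,\infty)$. If $c$ is an integer not exceeding $2m$, then $\Phi$ is a polynomial of degree at most $2m$, and it is nonzero because $\Phi(-1)=-R(0)<0$. For all other $c$ the derivative $\Phi^{(2m+1)}$ does not vanish. In both cases there are at most $2m+1$ roots.

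Now let $m=2d+1$ and
\[
P(u)=u^2\Bigl(\delta+K\prod_{i=1}^d(u^2-i^2)^2\Bigr).
\]
Choose $\delta>0$ small and $K$ large, so that $P(i)<e^{-i}$ and $P(i+\frac12)>e^{i+1/2}$ for $i=0,\dots,d$. Since $P$ is even, $R(x)=2^{-c}P(cs)$ is a polynomial of degree $m$ in $x$. It satisfies the hypothesis of Lemma~\ref{factor} with $x_0=-\frac14$. With $u=cs$, the inequality $W>0$ reads
\[
(1-u/c)^c<P(u)<(1+u/c)^c .
\]
The two bounds tend to $e^{-u}$ and $e^u$ as $c\to\infty$. For large $c$, the values of $P$ at $u=0,\frac12,1,\dots,d+\frac12$ therefore lie alternately below the lower bound and above the upper bound. Each of the $m$ intervals between these points contains a point where $P=1$, and hence $W>0$. This gives at least $2m$ components of $\{W>0\}$, namely $m$ for each sign of $\zeta$. One more component contains $\zeta=0$, because $0<P(c)<2^c$ for large $c$.

These $2m+1$ components are separated by points where $W<0$. The strict inequalities survive a small change of $h$, which by Sard's theorem can be chosen to make the level regular.
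\end{proof}

Two questions are left open here. The first is the least degree of a trap with the bifurcation $k\T\to l\T$ for $l\ge2$, including the reversed bifurcation $\T\to l\T$. The second is the exact maximal number of tori for even $m$.

\end{document}
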